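\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{con}{Conjecture}
\numberwithin{equation}{section}
\def\R{\mathrm{Re}\,}
\def\I{\mathrm{Im}\,}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The zeros of the derivatives of the Selberg zeta function\\
off the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the zeros of the derivatives of the Selberg zeta function $Z(s)$
to the right of the critical line. Let $N_k(\sigma,T)$ be the number of
zeros $\beta+i\gamma$ of $Z^{(k)}(s)$ with $\beta>\sigma$ and
$0<\gamma\le T$, where $k\ge1$. For every arithmetic Fuchsian group,
cocompact or not, and every $1/2<\sigma<3/4$, we prove that
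$N_k(\sigma,T)$ has the exact order $T\log T$. For the modular group we
prove that
$$
N_k(\sigma,T)\sim\frac{k}{\pi}\,T\log T\qquad(5/8<\sigma<3/4),
$$
while $N_k(\sigma,T)$ has the exact order $T$ for $3/4<\sigma\le1$. Thus
the zeros cluster around a second line, $\R(s)=3/4$. The theorems are
unconditional.
\end{abstract}

\section{Introduction}

The Selberg zeta function of a cofinite Fuchsian group
$\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ is the meromorphic continuation of
$$
Z(s)=\prod_{\{P_0\}}\prod_{j=0}^{\infty}
\left(1-e^{-(s+j)\ell(P_0)}\right)\qquad(\R(s)>1),
$$
where $\{P_0\}$ runs over the primitive hyperbolic conjugacy classes and
$\ell(P_0)$ is the length of the corresponding closed geodesic. It has no
nonreal zeros in $\R(s)>1/2$, but its derivatives do.

We fix $k\ge1$ and write $\beta+i\gamma$ for the zeros of $Z^{(k)}(s)$,
always counted with multiplicity. For $\sigma>1/2$ we put
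$$
N_k(\sigma,T)=\#\{\beta+i\gamma:\ \beta>\sigma,\ 0<\gamma\le T\}.
$$

W. Luo \cite{Lu} began the study of these zeros, in connection with the
multiplicities of Laplace eigenvalues. He obtained the following.

\begin{thrma}
Let $\Gamma$ be cocompact and torsion-free, and let $k=1$. Only finitely
many nonreal zeros of $Z'(s)$ lie in $\R(s)<1/2$, and
$$
\sum_{0<\gamma\le T}1=\frac{\mathrm{vol}(\Gamma\backslash\mathbb H)}{4\pi}T^2+O(T),
\qquad
\sum_{0<\gamma\le T}\left(\beta-\frac12\right)=\frac{T}{2\pi}\log T+O(T).
$$
\end{thrma}

R. Garunk\v stis \cite{Gar} found the terms of order $T$ in both formulas.
J. Jorgenson and L. Smajlovi\'c \cite{JS} treated higher derivatives and
groups with cusps, multiplying $Z(s)$ in the latter case by a factor of the
scattering determinant. For fixed $\sigma>1/2$, formulas of this kind give
\begin{equation}\label{e:upper}
N_k(\sigma,T)=O(T\log T),
\end{equation}
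and they give no lower bound.

For the derivatives of the Riemann zeta function, whose zeros were studied
by N. Levinson and H. L. Montgomery \cite{LM}, the corresponding count is
$O(T)$ for every $\sigma>1/2$, by Littlewood's lemma and the mean square of
$\zeta^{(k)}(s)$. Does the same hold for $Z^{(k)}(s)$, or is
\eqref{e:upper} the truth? As far as we know, the order of $N_k(\sigma,T)$
has not been determined for any group and any $1/2<\sigma<3/4$. We
determine it for all arithmetic groups.

\begin{thrm}\label{t:arith}
Let $\Gamma$ be an arithmetic Fuchsian group, let $k\ge1$ and let
$1/2<\sigma<3/4$. Then, for all sufficiently large $T$,
$$
N_k(\sigma,T)\asymp T\log T.
$$
\end{thrm}

No congruence condition is imposed on $\Gamma$. On a compact arithmetic
surface, therefore, a positive proportion of the second sum in Theorem A
comes from zeros at a fixed distance from the critical line. For the
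modular group we can locate such zeros.

\begin{thrm}\label{t:mod}
Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ and $k\ge1$. Then, as $T\to\infty$:

{\rm (1)} $N_k(\sigma,T)\sim\dfrac{k}{\pi}\,T\log T$ for each
$5/8<\sigma<3/4$;

{\rm (2)} $N_k(\sigma,T)\asymp T$ for each $3/4<\sigma\le1$.
\end{thrm}

In particular, the number $3/4$ in Theorem \ref{t:arith} cannot be
increased.

\begin{co}\label{c:line}
Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, $5/8<\sigma<3/4$ and $\delta>0$.
Of the $(k/\pi+o(1))T\log T$ zeros counted by $N_k(\sigma,T)$, all but
$o(T\log T)$ satisfy $|\beta-3/4|<\delta$.
\end{co}

Let us explain where the line $\R(s)=3/4$ comes from. For the modular group,
\begin{equation}\label{e:series}
\frac{Z'}{Z}(s)=2\sum_{n\ge3}a_n\theta_n^{1-2s},\qquad
\theta_n=\frac{n+\sqrt{n^2-4}}{2},
\end{equation}
where the $a_n$ are normalized class numbers with mean value $1$. The
series resembles $2\zeta(2s-1)$, whose critical line is $\R(s)=3/4$.
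However, the $a_n$ do not tend to $1$. They fluctuate almost periodically,
as was found by E. Bogomolny, F. Leyvraz and C. Schmit \cite{BLS} and proved
by M. Peter \cite{Pe}, and we have no functional equation about
$\R(s)=3/4$. We show instead that, for $5/8<\sigma<3/4$, the series has the
size $t^{3/2-2\sigma+o(1)}$ at most points $\sigma+it$. Mean values of
$Z'/Z$ in the critical strip were studied earlier by Y. Hashimoto
\cite{Ha}. The same line is also the conjectural edge of the strip in the
universality theorem of P. Drungilas, R. Garunk\v stis and
A. Ka\v c\.enas \cite{DGK}.

The proof of Theorem \ref{t:mod} uses the following estimate of A. Balog,
A. Bir\'o, G. Harcos and P. Maga \cite[Theorems 1, 2]{BBHM}, which builds on
work of G. Cherubini and J. Guerreiro \cite{CG}. We write
$$
\Psi(X)=\sum_{\ell(P)\le\log X}\ell(P_0),
$$
where $\{P\}$ runs over all hyperbolic classes and $P$ is a power of the
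primitive element $P_0$.

\begin{thrmb}
Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, $A>2$ and
$A^{-1/2}\log^2A\le\eta\le1$. Then, for any $\eps>0$,
$$
\frac1A\int_A^{2A}|\Psi(X)-\Psi(X-\eta X)-\eta X|^2dX
\ll_\eps A^{5/4+\eps}\eta^{1/2}.
$$
\end{thrmb}

This estimate accounts for the number $5/8$. For $1/2<\sigma\le5/8$ we
obtain only the order of magnitude, from Theorem \ref{t:arith}, but we
expect more.

\begin{con}
Theorem \ref{t:mod}{\rm(1)} holds for every $1/2<\sigma<3/4$.
\end{con}

Theorem \ref{t:arith} rests on the exponentially large multiplicities in an
arithmetic length spectrum. These were used to bound spectral fluctuations
from below by A. Selberg (see \cite[Vol.~1, Ch.~2]{He}) and by Luo and
P. Sarnak \cite{LS}. The principle that large values of a Dirichlet series
at many well-spaced points force $\gg T\log T$ zeros appears in the work of
R. Balasubramanian and K. Ramachandra \cite{BR}.

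\section{Proof of Theorem 1}

We write $s=\sigma+it$ and
$$
\kappa(\sigma)=\frac32-2\sigma,\qquad D(s)=\frac{Z'}{Z}(s),\qquad
f(s)=\frac{Z^{(k)}}{Z}(s).
$$
Implied constants may depend on $\Gamma$, $k$, $\eps$ and any fixed
abscissae. The letter $\ell$ runs over the \emph{distinct} lengths of closed
geodesics. For $\sigma>1$,
$$
D(s)=\sum_\ell m(\ell)e^{-s\ell},\qquad
m(\ell)=\frac{1}{1-e^{-\ell}}\sum_{\ell(P)=\ell}\ell(P_0).
$$

Two standard tools will be needed.

\begin{prop}\label{p:basic}
For any cofinite $\Gamma$:

{\rm (1)} $Z(s)$ is holomorphic in $\sigma>1/2$, and its zeros there are
finite in number and lie in $(1/2,1]$;

{\rm (2)} $D(s)\ll_\delta t^2$ for $\sigma\ge1/2+\delta$ and $|t|\ge1$;

{\rm (3)} $\Psi(X)\sim X$.
\end{prop}

See \cite[Vol.~2, Ch.~10]{He} or \cite[Ch.~10]{Iw}. Part (2) results from
estimating the resolvent trace formula trivially with Weyl's law.

\begin{prop}\label{p:sub}
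Let $U_j$ be subharmonic in a domain $\Omega$ and uniformly bounded above on
each compact subset. Unless $U_j\to-\infty$ uniformly on compact subsets, a
subsequence converges in $L^1_{\rm loc}(\Omega)$ to a subharmonic function
$U$. Along this subsequence, $\limsup\sup_KU_j\le\sup_KU$ for every compact
$K\subset\Omega$.
\end{prop}

This is contained in \cite[Theorem 4.1.9]{Ho}.

By induction on $k$,
\begin{equation}\label{e:bell}
f=D^k+\mathcal P_k\left(D,D',\dots,D^{(k-1)}\right),
\end{equation}
where $\mathcal P_k$ is a polynomial of total degree at most $k-1$. Hence
$f(s)\ll_\delta t^{2k}$ for $\sigma\ge1/2+\delta$, $t\ge2$. If $\ell_0$ is
the least length, then $f(s)e^{\ell_0s}$ tends to a nonzero constant $C_0$
as $\sigma\to\infty$, uniformly in $t$. We fix $\sigma_0>2$ such that
\begin{equation}\label{e:right}
\left|C_0^{-1}f(s)e^{\ell_0s}-1\right|\le\frac12\qquad(\sigma\ge\sigma_0).
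\end{equation}
We apply Littlewood's lemma \cite[\S9.9]{Ti} to $C_0^{-1}f(s)e^{\ell_0s}$,
whose argument on the horizontal sides is $O(\log T)$ by \cite[\S9.4]{Ti}.
With $x^+=\max(x,0)$, we get
\begin{equation}\label{e:little}
2\pi\sum_{T<\gamma\le2T}(\beta-\sigma)^+
=\int_T^{2T}\log|f(\sigma+it)|\,dt+O(T),
\end{equation}
uniformly for $\sigma$ in compact subsets of $(1/2,2]$. The right side is
at most $O(T\log T)$, so \eqref{e:upper} holds for every cofinite group.

For large $t$ we define
$$
U_t(z)=\frac{\log|f(z+it)|}{\log t}\qquad(\R(z)>1/2).
$$

\begin{prop}\label{p:local}
{\rm (1)} For each compact set $K$ in $\R(z)>1/2$, the area integral
$\iint_K|U_t|$ is bounded as $t\to\infty$.

{\rm (2)} Let $1/2<\sigma_1<\sigma_2<1$ and $c>0$. There is a $c'>0$ such
that, if $t$ is large and $|D(\sigma_2+it)|\ge t^c$, then $Z^{(k)}(s)$ has
at least $c'\log t$ zeros with $\beta>\sigma_1$ and $|\gamma-t|<1$.
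\end{prop}

\begin{proof}[Proof of Proposition \ref{p:local}]
On any rectangle with compact closure in $\R(z)>1/2$, the functions $U_t$
are subharmonic and uniformly bounded above for large $t$. By
\eqref{e:right}, $U_t\to0$ locally uniformly in $\R(z)>\sigma_0$. Taking a
rectangle which contains $K$ and meets this half-plane, we obtain (1) from
Proposition \ref{p:sub}.

For (2), let $r=(\sigma_2-\sigma_1)/2$ and let $K$ be the disc
$|z-\sigma_2|\le r$. We first show that
\begin{equation}\label{e:flarge}
\max_{z\in K}|f(z+it)|\ge\frac12t^c.
\end{equation}
This is clear if $k=1$. Suppose that $k\ge2$ and \eqref{e:flarge} fails.
Fix an integer $J$ with $c(k/(k-1))^J>2$, and let $M_j$ be the maximum of
$|D(z+it)|$ for $|z-\sigma_2|\le jr/J$. Then $M_j\ge t^c$. By
\eqref{e:bell} and Cauchy's inequalities,
$$
M_j^k\le\frac12t^c+O\left(M_{j+1}^{k-1}\right)\qquad(0\le j<J).
$$
Thus $M_{j+1}\gg M_j^{k/(k-1)}$, and the resulting lower bound for $M_J$
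contradicts Proposition \ref{p:basic}(2) when $t$ is large.

If no $c'$ exists, there is a sequence $t\to\infty$ along which
\eqref{e:flarge} holds and $f(z+it)$ has $o(\log t)$ zeros in
$$
\Omega=\{z:\ \sigma_1<\R(z)<\sigma_0+1,\ |\I(z)|<1\}.
$$
Along a subsequence, $U_t\to U$ in $L^1_{\rm loc}(\Omega)$. The total mass
of the Laplacian of $U_t$ in $\Omega$ tends to $0$, so $U$ is harmonic. It
vanishes for $\R(z)>\sigma_0$, and hence throughout $\Omega$. But
\eqref{e:flarge} and Proposition \ref{p:sub} give $\sup_KU\ge c$, a
contradiction.
\end{proof}

From now on $\Gamma$ is arithmetic.

\begin{prop}\label{p:lengths}
There are constants $\ell_*,B>0$ with the following properties:

{\rm (1)} The number of lengths $\ell\le y$ is $O(e^{y/2})$;

{\rm (2)} If $\ell_1-\ell_2=\ell_3-\ell_4$ and
$0<|\ell_1-\ell_2|<\ell_*$, then $\ell_1=\ell_3$ and $\ell_2=\ell_4$;

{\rm (3)} If $y\ge1$ and $\ell_1,\dots,\ell_4\le y$, then
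$|\ell_1-\ell_2-\ell_3+\ell_4|$ is either $0$ or at least $e^{-By}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:lengths}]
By \cite{LS}, each unit interval contains $O(1)$ distinct traces of elements
of $\Gamma$. Since $|\mathrm{tr}\,P|=2\cosh(\ell(P)/2)$, this gives (1).

By Takeuchi's theorem \cite{Ta}, the numbers
$\tau_\ell=e^\ell+e^{-\ell}=\mathrm{tr}(P^2)$ are algebraic integers in a
totally real field $K_0$, of degree $d$ say, and every embedding of $K_0$
other than the identity maps them into $[-2,2]$. So $e^\ell$ is a unit, and
each of its conjugates is $e^{\pm\ell}$ or has modulus $1$. Also
$e^\ell\notin K_0$. This is obvious if $K_0=\mathbb Q$, and otherwise a
nonidentity embedding would send $e^\ell$ to $\pm1$. Thus
$K_\ell=K_0(e^\ell)$ is quadratic over $K_0$.

For integers $n_j$ and any quadratic extension $K$ of $K_0$, we have
\begin{equation}\label{e:indep}
\sum_jn_j\ell_j=0\quad\Longrightarrow\quad
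\sum_{j:\,K_{\ell_j}=K}n_j\ell_j=0.
\end{equation}
To see this, take the norm of $\prod e^{n_j\ell_j}=1$ from the compositum of
all these fields down to $K$. If $K_\ell\ne K$, the minimal polynomial of
$e^\ell$ over $K$ is $X^2-\tau_\ell X+1$, so its norm is $1$.

Suppose that $K_{\ell_1}=K_{\ell_2}$ and $|\ell_1-\ell_2|\le1$. Then
$e^{\ell_1-\ell_2}$ is an algebraic integer of degree at most $2d$ whose
conjugates are $e^{\pm(\ell_1-\ell_2)}$ or have modulus $1$. There are only
finitely many such numbers. Hence, for some $\ell_*>0$, the condition
$0<|\ell_1-\ell_2|<\ell_*$ implies $K_{\ell_1}\ne K_{\ell_2}$. In (2) we
then have $K_{\ell_3}\ne K_{\ell_4}$ as well. Apply \eqref{e:indep} to
$\ell_1-\ell_2-\ell_3+\ell_4=0$ with $K=K_{\ell_1}$. As lengths are
positive, $K_{\ell_3}=K$. Therefore $K_{\ell_4}\ne K$ and $\ell_1=\ell_3$,
which proves (2).

Finally, $e^{\ell_1-\ell_2-\ell_3+\ell_4}-1$ is an algebraic integer of
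degree at most $16d$ whose conjugates have modulus at most $2e^{4y}$. If it
is nonzero, its modulus is at least $(2e^{4y})^{-16d}$. This gives (3).
\end{proof}

\begin{prop}\label{p:large}
Let $1/2<\sigma<3/4$. There are $c,Y>0$ such that, for large $T$,
$$
\max_{|y|\le Y}|D(\sigma+it+iy)|\ge T^c
$$
on a set of $t\in[T,2T]$ of measure at least $T/40$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:large}]
Put $\kappa=\kappa(\sigma)\in(0,1/2)$, $\alpha=1/(16+4B)$ and
$x=\alpha\log T$. We define
$$
p(\ell)=m(\ell)e^{-\sigma\ell-\ell^2/(4x)},\qquad
\Pi(t)=\sum_{\ell\le4x}p(\ell)e^{-it\ell},\qquad
V=\sum_{\ell\le4x}p(\ell)^2.
$$
Since $p(\ell)\le m(\ell)e^{-(\sigma+1)\ell}$ for $\ell>4x$, termwise
integration gives
$$
\Pi(t)=\frac1i\sqrt{\frac x\pi}\int_{1-i\infty}^{1+i\infty}
D(\sigma+it+z)e^{xz^2}dz+O(1).
$$
Choose $Y_1>0$ with $\alpha(Y_1^2-1)=3$, and move the part
$|\I(z)|\le Y_1$ of the path to $\R(z)=0$. On the two horizontal segments
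$|e^{xz^2}|\le T^{-3}$. By Proposition \ref{p:basic}, these segments and the
two remaining rays contribute $O(1)$. Hence
\begin{equation}\label{e:PiD}
|\Pi(t)|\le\max_{|y|\le Y_1}|D(\sigma+it+iy)|+O(1)\qquad(T/2\le t\le3T).
\end{equation}

The sum of $m(\ell)$ over $\kappa x<\ell\le\kappa x+1$ is
$\gg e^{\kappa x}$ by Proposition \ref{p:basic}(3), and it has
$O(e^{\kappa x/2})$ terms. The Cauchy--Schwarz inequality yields
\begin{equation}\label{e:V}
V\gg\exp\left(\frac32\kappa x-2\sigma\kappa x-\frac12\kappa^2x\right)
=T^{\alpha\kappa^2/2}.
\end{equation}

Let $\phi\ge0$ be the Fej\'er kernel with
$\int\phi(y)e^{-i\xi y}dy=(1-|\xi|/\ell_*)^+$, and set
$$
R(t)=\int_{-\infty}^\infty|\Pi(t+y)|^2\phi(y)\,dy.
$$
Then, with $\ell_1,\ell_2\le4x$,
$$
R(t)=V+\sum_{0<|\ell_1-\ell_2|<\ell_*}p(\ell_1)p(\ell_2)
\left(1-\frac{|\ell_1-\ell_2|}{\ell_*}\right)e^{-it(\ell_1-\ell_2)}.
$$
The frequencies in this sum are distinct, by Proposition
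\ref{p:lengths}(2). We square and integrate term by term. Since
$\sum_{\ell\le4x}p(\ell)\ll e^{4x}$, Proposition \ref{p:lengths}(3) shows
that the off-diagonal terms contribute $O(e^{(16+4B)x})=O(T)$. The same
argument applies to $|\Pi|^2$, and so
$$
\frac1T\int_T^{2T}R(t)^2dt\le2V^2+O(1),\qquad
\frac1T\int_T^{2T}|\Pi(t+y)|^2dt=V+O(1),
$$
uniformly in $y$.

Choose $Y_2$ with $\int_{-Y_2}^{Y_2}\phi=1/2$, and let $R_1(t)$ be the part
of the integral $R(t)$ with $|y|\le Y_2$. On $[T,2T]$ it has mean
$V/2+O(1)$ and mean square at most $2V^2+O(1)$. By the Cauchy--Schwarz
inequality, $R_1(t)\ge V/4$ on a set of measure at least $(1/32-o(1))T$.
For these $t$ we have $\max_{|y|\le Y_2}|\Pi(t+y)|^2\ge V/2$. In view of
\eqref{e:PiD} and \eqref{e:V}, we may take $Y=Y_1+Y_2$ and
$c=\alpha\kappa^2/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arith}]
The upper bound is \eqref{e:upper}. For the lower bound, apply Proposition
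\ref{p:large} at some $\sigma_2\in(\sigma,3/4)$. The set obtained there
contains $\gg T$ points which are more than $2Y+2$ apart. By Proposition
\ref{p:local}(2), each such point $t$ gives $\gg\log T$ zeros with
$\beta>\sigma$ and $|\gamma-t|<Y+1$. These ranges are disjoint, so
$N_k(\sigma,3T)\gg T\log T$ for all large $T$.
\end{proof}

\section{Proof of Theorem 2 and Corollary 1}

In this section $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, $e(x)=e^{2\pi ix}$, and
$\|\cdot\|$ is the $L^2$ norm with respect to Lebesgue measure. The lengths
are the numbers $2\log\theta_n$ with $n\ge3$. The formula of Kuznetsov and
Bykovskii \cite[Proposition 2.2]{SY} states that
\begin{equation}\label{e:KB}
\Psi(x^2)=2\sum_{3\le n\le x+1/x}a_n\sqrt{n^2-4}\qquad(x\ge1).
\end{equation}
Here $a_n=L(1,n^2-4)$ is a value of Zagier's $L$-series, and
$0<a_n\ll n^\eps$. Since $1-\theta_n^{-2}=\sqrt{n^2-4}/\theta_n$, we obtain
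\eqref{e:series}. We write it as
\begin{equation}\label{e:DF}
D(s)=2F(2s-1),\qquad F(w)=\sum_{n\ge3}a_n\theta_n^{-w},\qquad w=u+iv.
\end{equation}
The modular surface has no eigenvalue in $(0,1/4)$, so the only singularity
of $F(w)$ in $u>0$ is a simple pole at $w=1$.

We put $b_n=a_n-1$ for $n\ge3$, $b_n=0$ for $n<3$, and
$$
\Delta(x,h)=\sum_{x-h<n\le x}nb_n.
$$
The next estimate will also be used with $H$ bounded, so it is essential
that it contains no factor $N^\eps$.

\begin{prop}\label{p:var}
For $1\le H\le N/2$,
$$
\int_0^H\!\int_N^{10N}|\Delta(x,h)|^2dx\,dh\ll N^3H^{3/2+\eps}.
$$
In particular, $\sum_{n\le N}a_n^2\ll N$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:var}]
The last assertion follows from the case $H=1$. We may assume that $N$ is
large.

Suppose first that $H>N^{1/20}$. Put $X=x^2$ and $1-\eta=(1-h/x)^2$. Then
$0\le\eta\le2H/N$, $dX\,d\eta\asymp dx\,dh$, and \eqref{e:KB} gives
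$$
2\Delta(x,h)=\Psi(X)-\Psi(X-\eta X)-\eta X+O(N^{1+\eps}).
$$
If $\eta\le N^{-1}\log^3N$, then $\Delta(x,h)\ll N^{1+\eps}$ trivially. For
larger $\eta$ we use Theorem B with $A\asymp N^2$. Our integral is therefore
$$
\ll\frac HN\cdot N^2\cdot N^{5/2+\eps}\left(\frac HN\right)^{1/2}+HN^{3+\eps}
\ll N^{3+\eps}H^{3/2}.
$$
This suffices, because $N<H^{20}$.

Now let $H\le N^{1/20}$. We have
$\Delta(x,h)=x\sum_{x-h<n\le x}b_n+O(H^2N^\eps)$, and the last sum has
$\lfloor h\rfloor$ or $\lfloor h\rfloor+1$ terms. So it is enough to prove
\begin{equation}\label{e:short}
\sum_{N-1\le n\le10N}\Big|\sum_{0\le\nu<j}b_{n-\nu}\Big|^2\ll NH^\eps
\end{equation}
for integers $1\le j\le2H$. Let $Q=N^{5/6}$. K. Soundararajan and
M. P. Young \cite[Lemma 2.3 and \S5]{SY}, using the subconvexity bound of
\cite{CI}, show that
$$
a_n=\sum_{q_1,q_2\ge1}\frac{e^{-q_1^2q_2/Q}}{q_1^2q_2^2}
\sum_{r\bmod q_2}S(r^2,1;q_2)\,e\left(\frac{rn}{q_2}\right)
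+O\left(n^{1/3+\eps}Q^{-1/2}\right),
$$
where $S$ is the Kloosterman sum, and that the terms with $r=0$ sum to
$1+O(Q^{-1/2})$. In the other terms we write $r/q_2=a/q$ in lowest terms
and use Weil's bound $S(r^2,1;q_2)\ll q_2^{1/2+\eps}$. For $n\asymp N$ we
get
$$
b_n=\sum_{q\ge2}\sum_{\substack{a\bmod q\\(a,q)=1}}
\hat b\left(\frac aq\right)e\left(\frac{an}q\right)+O(N^{-1/12+\eps}),
\qquad
\hat b\left(\frac aq\right)\ll q^{-3/2+\eps}e^{-q/Q}.
$$
The error term contributes $O(N)$ to \eqref{e:short}. Removing complete
periods and using Parseval's identity, we see that
$$
\sum_{a=1}^{q-1}\Big|\sum_{0\le\nu<j}e(-a\nu/q)\Big|^2\le q\min(j,q).
$$
By the dual form of the large sieve inequality \cite[Ch.~7]{IK}, the terms
with $C<q\le2C$ contribute to the inner sum in \eqref{e:short} a sequence
whose sum of squared moduli is
$$
\ll(N+C^2)\,C^{-1+2\eps}\min(H,C)\,e^{-2C/Q}.
$$
The square roots of these bounds, summed over $C=1,2,4,\dots$, give
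$$
O\left(N^{1/2}H^\eps+H^{1/2}Q^{1/2+\eps}\right)=O\left(N^{1/2}H^\eps\right).
$$
Thus \eqref{e:short} follows from Minkowski's inequality.
\end{proof}

We shall use Proposition \ref{p:var} in the following form, which plays the
role of Gallagher's lemma \cite{Gal}.

\begin{prop}\label{p:dual}
If $G\in C^1(\mathbb R)$ is supported in $[N,10N]$ and $1\le H\le N/2$, then
$$
\sum_nb_nG(n)\ll N^{1/2}H^{-3/4+\eps}\left(\|G\|+H\|G'\|\right).
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:dual}]
Let $G_1(x)=G(x)/x$. Direct integration shows that
$$
\frac{H^2}2G_1(n)=\int_0^H\!\int_n^{n+h}\big(G_1(x)-(H-h)G_1'(x)\big)\,dx\,dh.
$$
Multiplying by $nb_n$ and summing, we get
$$
\frac{H^2}2\sum_nb_nG(n)
=\int_0^H\!\int_N^{10N}\big(G_1(x)-(H-h)G_1'(x)\big)\Delta(x,h)\,dx\,dh.
$$
Since $\|G_1\|+H\|G_1'\|\ll N^{-1}(\|G\|+H\|G'\|)$, the Cauchy--Schwarz
inequality and Proposition \ref{p:var} complete the proof.
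\end{proof}

\begin{prop}\label{p:mean}
Uniformly for $u$ in compact subsets of $(1/4,1/2)\cup(1/2,1)$,
$$
\int_T^{2T}|F(u+iv)|^2dv\ll T^{2-2u}+T\qquad(T\ge3).
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:mean}]
Let $\omega$ be smooth, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$.
Put $\psi(x)=\omega(x/2)-\omega(x)$ and
$B_N(w)=\sum_nb_nn^{-w}\psi(n/N)$. For $u>1$,
\begin{equation}\label{e:split}\begin{split}
F(w)={}&\zeta(w)-\sum_{n\ge1}n^{-w}\omega(n/T)
+\sum_{n\ge3}a_n\theta_n^{-w}\omega(n/T)\\
&+\sum_{n\ge3}a_n(\theta_n^{-w}-n^{-w})(1-\omega(n/T))
+\sum_{N=T,2T,4T,\dots}B_N(w).
\end{split}\end{equation}
As $\theta_n=n+O(1/n)$, the fourth term is holomorphic for $u>0$ and is
$O(|w|/T)$ for $1/4<u<1$. Proposition \ref{p:dual} with $H=N/2$ gives
$B_N(w)\ll(1+|w|)N^{1/4-u+\eps}$. Hence \eqref{e:split} remains valid for
$u>1/4$.

The required bound is classical for $\zeta(w)$ \cite[Ch.~7]{Ti}. It holds
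for the second and third terms by the mean value theorem of \cite{MV},
because $\log\theta_{n+1}-\log\theta_n\gg1/n$ and
$\sum_{n\le N}a_n^2\ll N$.

It remains to treat the $B_N$. Let $g\in L^2[T,2T]$ with $\|g\|=1$. By
Plancherel's theorem,
\begin{equation}\label{e:planch}
\int_0^\infty\Big|\int_T^{2T}g(v)x^{-iv}dv\Big|^2\frac{dx}x=2\pi\|g\|^2.
\end{equation}
We set
$$
G(x)=x^{-u}\psi(x/N)\int_T^{2T}g(v)x^{-iv}dv,\qquad H=N/T.
$$
Applying \eqref{e:planch} to $g(v)$ and to $vg(v)$, we find that
$\|G\|+H\|G'\|\ll N^{1/2-u}$. Proposition \ref{p:dual} now gives
$$
\int_T^{2T}g(v)B_N(u+iv)\,dv=\sum_nb_nG(n)\ll T^{1-u}H^{1/4-u+\eps}.
$$
As $g$ is arbitrary, this bounds the norm of $B_N(u+iv)$ in $L^2[T,2T]$.
The sum of these bounds over $H=1,2,4,\dots$ is $O(T^{1-u})$, since $u>1/4$.
\end{proof}

We next show that this size is attained near almost every point.

\begin{prop}\label{p:lower}
Fix $1/4<u<1/2$. There is a $c>0$ with the following property. For each
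$L\ge2$ and all $T\ge T_0(L)$,
$$
\max_{|y|\le L^2}|F(u+iv+iy)|\ge cT^{1/2-u}
$$
for all $v\in[T,2T]$ outside a set of measure $O(T/L)$. The implied constant
does not depend on $L$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Throughout, $T$ is large in terms of $L$. Fix a smooth function $W$
supported in $[-1,1]$ with $W(0)=1$, and write
$W(z)=\int\widehat W(\xi)e^{-i\xi z}d\xi$. We put
$$
z(x,v)=L\log\frac{2\pi x}v,\qquad
A(v)=\sum_{n\ge3}a_n\theta_n^{-u-iv}W(z(\theta_n,v)).
$$
Only $n\asymp T$ occur, and replacing $\theta_n$ by $n$ changes each term by
$O(a_nT^{-1-u})$. Hence $A=A_0+A_1+O(1)$, where
$$
A_0(v)=\sum_nn^{-u-iv}W(z(n,v)),\qquad
A_1(v)=\sum_nb_nn^{-u-iv}W(z(n,v)).
$$

Poisson summation gives
$$
A_0(v)=\left(\frac v{2\pi}\right)^{1-u-iv}\sum_{j\in\mathbb Z}
\int_0^\infty y^{-u}W(L\log y)\,e^{iv(jy-\log y)}dy.
$$
On the support of the integrand, $e^{-1/2}\le1/y\le e^{1/2}<2$. For
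$j\ne1$, two integrations by parts bound the integral by
$O_L(v^{-2}(1+|j|)^{-2})$. For $j=1$ there is one stationary point, $y=1$,
and the integral has modulus $(1+o(1))\sqrt{2\pi/v}$. Therefore
\begin{equation}\label{e:A0}
|A_0(v)|=(1+o(1))\left(\frac v{2\pi}\right)^{1/2-u}\ge\frac13T^{1/2-u}.
\end{equation}

To estimate $A_1$, take $g\in L^2[T,2T]$ with $\|g\|=1$ and set
$$
G(x)=x^{-u}e(x)\int_T^{2T}g(v)x^{-iv}W(z(x,v))\,dv.
$$
The factor $e(x)$ equals $1$ at the integers, so
$\sum b_nG(n)=\int gA_1$. Its purpose is to make $G'$ small. Indeed,
$v/x=2\pi e^{-z/L}$, so $G'$ is given by the same formula as $G$ with $W(z)$
replaced by
$$
2\pi i\left(1-e^{-z/L}\right)W(z)+\frac{LW'(z)-uW(z)}x,
$$
and $(1-e^{-z/L})W(z)$ has $C^2$ norm $O(1/L)$. For any smooth $W_1$
supported in $[-1,1]$ we have
$$
\int_0^\infty\Big|\int_T^{2T}g(v)x^{-iv}W_1(z(x,v))\,dv\Big|^2\frac{dx}x
\ll\Big(\int|\widehat W_1|\Big)^2\ll\|W_1\|_{C^2}^2.
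$$
This follows from \eqref{e:planch} and Minkowski's inequality, because
$e^{-i\xi z(x,v)}=(2\pi x)^{-iL\xi}v^{iL\xi}$. Thus
$\|G\|+L\|G'\|\ll T^{1/2-u}$ when $T\ge L^2$. Also $G$ is supported in
$[N,10N]$ with $N=e^{-1/2}T/(2\pi)$. Proposition \ref{p:dual} with $H=L$
yields
\begin{equation}\label{e:A1}
\int_T^{2T}|A_1(v)|^2dv\ll T^{2-2u}L^{-3/2+2\eps}\ll\frac{T^{2-2u}}L.
\end{equation}

Finally we express $A$ through $F$. The function $\widehat W$ is entire and
decays rapidly in horizontal strips. By absolute convergence,
$$
A(v)=\int_{\I(\xi)=-1/L}\widehat W(\xi)
\left(\frac v{2\pi}\right)^{iL\xi}F(u+iv+iL\xi)\,d\xi.
$$
By Proposition \ref{p:basic}(2), we may move the path to the real axis. The
pole that we cross has $\R(\xi)=-v/L$, so its residue is $O_L(1)$. Let
$A_2(v)$ be the part of the new integral with $|\xi|>L$. Then
\begin{equation}\label{e:AF}
|A_0(v)|\le\Big(\int|\widehat W|\Big)\max_{|y|\le L^2}|F(u+iv+iy)|
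+|A_1(v)|+|A_2(v)|+O_L(1).
\end{equation}
Proposition \ref{p:mean}, summed over dyadic intervals, gives
$\int_T^{2T}|F(u+iv+iy)|^2dv\ll(T+|y|)^{2-2u}$ for all real $y$. Hence the
norm of $A_2$ in $L^2[T,2T]$ is
$$
\ll\int_{|\xi|>L}|\widehat W(\xi)|\,(T+L|\xi|)^{1-u}d\xi\ll\frac{T^{1-u}}L.
$$
By this and \eqref{e:A1}, we have $|A_1|+|A_2|\le T^{1/2-u}/6$ outside a set
of measure $O(T/L)$. The proposition follows from \eqref{e:A0} and
\eqref{e:AF}.
\end{proof}

We can now count the zeros.

\begin{proof}[Proof of Theorem \ref{t:mod}{\rm(1)}]
Let $I=[\sigma_1,\sigma_2]\subset(5/8,3/4)$ and
$$
\Phi(t)=\int_I\int_0^1|U_t(\sigma+iy)-k\kappa(\sigma)|\,dy\,d\sigma.
$$
By Proposition \ref{p:local}(1), $\Phi(t)$ is bounded for large $t$. We
claim that
\begin{equation}\label{e:Phi}
\int_T^{2T}\Phi(t)\,dt=o(T).
\end{equation}

Fix $L\ge2$ and an open interval $I'\supset I$ with closure in $(5/8,3/4)$.
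Let $\Omega$ be the rectangle $\R(z)\in I'$, $|\I(z)|<L^2+1$, and let
$K\subset\Omega$ be the segment $\R(z)=\sigma_1$, $|\I(z)|\le L^2$. We call
$t$ \emph{good} if
$$
\max_{z\in K}|D(z+it)|\ge c\,t^{\kappa(\sigma_1)}
\quad\text{and}\quad
\iint_\Omega\left|D(z+it)\,t^{2z-3/2}\right|^2\le\log t,
$$
where $c$ is the constant of Proposition \ref{p:lower} for
$u=2\sigma_1-1$. Note that $1/2-u=\kappa(\sigma)$ when $u=2\sigma-1$. By
\eqref{e:DF} and Propositions \ref{p:mean} and \ref{p:lower}, the
$t\in[T,2T]$ which are not good have measure $O(T/L)+O_L(T/\log T)$.

Let $t\to\infty$ through good values. The second condition and Cauchy's
inequalities give
$$
D^{(j)}(z+it)\ll t^{\kappa(\R(z))}(\log t)^{j+1}\qquad(0\le j<k)
$$
on compact subsets of $\Omega$. By \eqref{e:bell}, the subharmonic function
$$
V_t(z)=U_t(z)-k\kappa(\R(z))
$$
is at most $o(1)$ on compact subsets. At the point of $K$ supplied by the
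first condition, $D^k$ dominates the other terms in \eqref{e:bell}, since
$\kappa(\sigma_1)>0$. So $\sup_KV_t\to0$. By Proposition \ref{p:sub}, every
sequence of these $V_t$ has a subsequence converging in
$L^1_{\rm loc}(\Omega)$ to a subharmonic function $V\le0$ with
$\max_KV=0$. The maximum principle forces $V\equiv0$. Thus $\Phi(t)\to0$
through good values, and
$$
\limsup_{T\to\infty}\frac1T\int_T^{2T}\Phi(t)\,dt\ll\frac1L.
$$
Since $L$ is arbitrary, \eqref{e:Phi} holds.

By Proposition \ref{p:local}(1), removing the average over $y$ costs only
$O(\log T)$ in the following integral, so \eqref{e:Phi} gives
$$
\int_I\int_T^{2T}\log|f(\sigma+it)|\,dt\,d\sigma
=\Big(k\int_I\kappa(\sigma)\,d\sigma+o(1)\Big)T\log T.
$$
Put
$$
\Lambda_T(\sigma)=\frac{2\pi}{T\log T}\sum_{T<\gamma\le2T}(\beta-\sigma)^+.
$$
By \eqref{e:little}, $\int_I\Lambda_T\to k\int_I\kappa$ for every $I$. As
$\Lambda_T$ is monotone and $\kappa$ is continuous,
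$\Lambda_T(\sigma)\to k\kappa(\sigma)$ for each $\sigma\in(5/8,3/4)$. For
small fixed $\delta>0$,
$$
\frac{\Lambda_T(\sigma)-\Lambda_T(\sigma+\delta)}\delta
\le\frac{2\pi\big(N_k(\sigma,2T)-N_k(\sigma,T)\big)}{T\log T}
\le\frac{\Lambda_T(\sigma-\delta)-\Lambda_T(\sigma)}\delta,
$$
and both outer terms tend to $2k$. Hence
$N_k(\sigma,2T)-N_k(\sigma,T)\sim(k/\pi)T\log T$. Summation over dyadic
intervals proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mod}{\rm(2)}]
Take $3/4<\sigma_1<\sigma$. Proposition \ref{p:mean} and Cauchy's formula
give $\int_T^{2T}|D^{(j)}(\sigma_1+it)|^2dt\ll T$ for $j<k$. By
\eqref{e:bell}, $\log^+|f|\ll1+\sum_{j<k}|D^{(j)}|^2$. So \eqref{e:little}
at $\sigma_1$ gives $N_k(\sigma,T)\ll T$.

It remains to prove $N_k(1,T)\gg T$, which we do by Bohr's method of
twisting the coefficients. The $\theta_n$ are exactly the units greater than
$1$ and of norm $1$ in real quadratic fields. Thus $\theta_n=\theta_K^j$
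with $j\ge1$, where $\theta_K$ is the least such unit of
$K=\mathbb Q(\theta_n)$. For $\ell=2\log\theta_n$, let $\chi(\ell)=1$ if
$K=\mathbb Q(\sqrt5)$ and $\chi(\ell)=(-1)^j$ otherwise. For $\R(s)>1$ we
define
$$
Z_\chi(s)=\exp\Big(-\sum_\ell\chi(\ell)\frac{m(\ell)}\ell e^{-s\ell}\Big).
$$
With $\chi$ replaced by $1$, this is $Z(s)$, which vanishes at $s=1$. Only
$O(\sqrt x)$ of the $n\le x$ have $\chi(\ell)=1$, and these contribute
$O(1)$ to the sum for $\R(s)\ge1$. Hence $Z_\chi(x)\to+\infty$ as
$x\to1^+$.

The least length belongs to $\mathbb Q(\sqrt5)$, so
$(-1)^kZ_\chi^{(k)}(y)<0$ for large real $y$. If this held for all $y>1$, we
would have
$$
Z_\chi(x)-1=\int_x^\infty\frac{(y-x)^{k-1}}{(k-1)!}(-1)^kZ_\chi^{(k)}(y)\,dy<0
$$
for all $x>1$, which is false. So $Z_\chi^{(k)}$ has a real zero $x_0>1$.

Take a small circle about $x_0$, lying in $\R(s)>1$, on which
$Z_\chi^{(k)}\ne0$. The numbers $\log\theta_K$ are linearly independent over
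$\mathbb Q$ by \eqref{e:indep}. By absolute convergence and the
Kronecker--Weyl theorem, the set of $t>0$ for which
$$
\left|Z^{(k)}(s+it)-Z_\chi^{(k)}(s)\right|<\left|Z_\chi^{(k)}(s)\right|
$$
holds on this circle has positive lower density. For each such $t$,
Rouch\'e's theorem gives a zero of $Z^{(k)}$ inside the translated circle.
Thus $N_k(1,T)\gg T$, and (2) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:line}]
We may assume $\delta<3/4-\sigma$. The number of zeros counted by
$N_k(\sigma,T)$ with $|\beta-3/4|\ge\delta$ is at most
$$
N_k(\sigma,T)-N_k\left(\frac34-\delta,T\right)
+N_k\left(\frac34+\frac\delta2,T\right).
$$
By Theorem \ref{t:mod}, this is $o(T\log T)$.
\end{proof}

\end{document}
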